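\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tmax}{\mathcal{T}_{\max}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Knr}{K^{\mathrm{nr}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Cohomological kernels of Bruhat--Tits subgroups]
{A short computation of the cohomological kernels of Bruhat--Tits subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

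\begin{abstract}
We give short proofs of Zidani's main results on the Galois cohomology of facet
stabilizers over a henselian discretely valued field with arbitrary residue
field: the description by types of the classes that become trivial in the
ambient group, and the count of these classes for adjoint quasi-split groups.
For the count, we identify the kernel with the cokernel of a map of finite
abelian groups. One parity computation then replaces the case-by-case study of
affine Dynkin diagrams.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Reductive groups, Bruhat--Tits theory, Galois
cohomology, Unramified descent.

\tableofcontents

\section*{Introduction}

This note simplifies the proofs of the main theorems of \cite{Zid}, and keeps
their full generality.
\medskip

Let $K$ be a henselian discretely valued field, $L=\Knr$ its maximal unramified
extension, and $\Gamma=\Gal(L/K)$. Let $G$ be a reductive $K$-group. For
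$\Gamma$-stable subgroups $P\subset\Ht$ of $G(L)$, put $H=\Ht^\Gamma$ and
\[
\Kc(P,\Ht)=\Ker\bigl(H^1(\Gamma,P)\to H^1(\Gamma,\Ht)\bigr).
\]
By \cite[I.5.4, Corollary 1]{Ser}, sending $gP$ to the class of
$\sigma\mapsto g^{-1}\sigma(g)$ gives a bijection
\begin{equation}\tag{$\ast$}
H\backslash(\Ht/P)^\Gamma\ \xrightarrow{\ \sim\ }\ \Kc(P,\Ht).
\end{equation}
The problem is to compute this set when $P$ is the stabilizer $\Ht_F$ of a
$\Gamma$-stable facet $F$ of the building of $G_L$.
\medskip

The first results are due to Bruhat and Tits, for $\Ht=G(L)$ and $G_L$
quasi-split. The left side of $(\ast)$ is a single point if $G$ is semisimple
and simply connected \cite[5.2.10]{BT84}, and it can be larger if $G$ is adjoint
\cite[5.2.13]{BT84}. Zidani \cite[Th\'eor\`eme 4.3]{Zid} showed that, whenever
$\Ht$ contains $G(L)^+$, it can be computed on types:
\begin{equation}\tag{$\ast\ast$}
\Kc(\Ht_F,\Ht)\ \cong\
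H\backslash\{\,h\Tc \mid h\in\Ht,\ h\Tc\prec\Tmax\,\}^\Gamma .
\end{equation}
Here $\Tc$ is the type of $F$, and $\Tmax$ is the type of a maximal
$\Gamma$-stable facet. He deduced the following theorem
\cite[Th\'eor\`eme 6.15]{Zid}.

\begin{thm*}[cf.\ Theorem \ref{main}]
If $G$ is semisimple, adjoint and quasi-split over $K$, then
$\Kc(G(L)_F,G(L))$ has $2^k$ elements. The integer $k$ is at most the number of
$K$-simple factors $\mathrm R_{K'/K}(G')$ of $G$ such that $G'$ is absolutely
simple of type ${}^2A_{4r+3}$ $(r\geq0)$ or ${}^2D_n$ $(n\geq4)$ and splits over
an unramified extension of $K'$.
\end{thm*}

The proof in \cite{Zid} sets up a correspondence between types over $K$ and over
$L$, and compares the groups that permute them (Proposition 3.5 and
Th\'eor\`eme 4.1 there). It obtains a $\Gamma$-stable chamber from the
pseudo-reductive quotients of the special fibres of parahoric group schemes
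(Propositions 6.4 and 6.6). It then lists the orbits of types on each affine
diagram (Propositions 6.10 and 6.12--6.14).
\medskip

We need none of these steps. The bijection $(\ast\ast)$, with its variants, comes
from one argument about a fundamental domain (Theorem \ref{types}). For $G$
adjoint and quasi-split, moving a $\Gamma$-fixed point slightly in a regular
direction gives a $\Gamma$-stable chamber. The rational points of a maximal torus
then give the formula
\[
\Kc(G(L)_F,G(L))\ \cong\
\Coker\bigl(\Xi^\Gamma\to(\Xi/\Xi_\Tc)^\Gamma\bigr),
\]
where $\Xi$ is the finite abelian group through which $G(L)$ permutes the types
and $\Xi_\Tc$ is the stabilizer of $\Tc$. For absolutely simple $G$, this
cokernel visibly vanishes outside the unramified types ${}^2A_n$ and ${}^2D_n$.
In those types its order is
\[
\frac{\gcd(2,s)\,\gcd(2,m)}{\gcd(2,sm)},
\qquad s=|\Xi_\Tc|,\quad m=[\Xi:\Xi_\Tc].
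\]
This determines $k$ exactly. The same formula for the kernel, with $\Xi_\Tc$
replaced by $0$, gives the vanishing theorem for parahoric subgroups
\cite[Th\'eor\`eme 6.8]{Zid} (Theorem \ref{parahoric}).
\medskip

Several ideas are borrowed. Theorem \ref{types} condenses the reasoning on types
of \cite[5.2.10, 5.2.13]{BT84} and \cite{Zid}. The reduction to absolutely simple
groups, the treatment of the ramified ones, and the description of parahoric
subgroups in Theorem \ref{parahoric} follow \cite[\S6]{Zid}. Lifting invariants
through induced tori is a standard device, used for instance in
\cite[\S7]{Kot}. Our cokernel equals
$\Ker(H^1(\Gamma,\Xi_\Tc)\to H^1(\Gamma,\Xi))$. In this form it is the analogue
of a formula of Pappas and Rapoport \cite[\S3.1]{PR} for quasi-parahoric group
schemes over $\ZZ_p$, where Lang's theorem is available.
\medskip

As in \cite{Zid}, the residue field may be imperfect, and $(\ast\ast)$ does not
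require $G_L$ to be quasi-split. In that generality, one classical fact about
unramified descent is quoted in \cite{Zid} from an unpublished book of Rousseau.
We prove what we need of it in Lemma \ref{descent}. That proof can be skipped for
the theorem above, where the fact is due to Bruhat and Tits.

\section*{Notations and conventions}

The valuation $v$ of $K$ is extended to a separable closure $K^s$. Unramified
extensions have separable residue extensions, and reductive groups are connected.
Until Section \ref{application}, $L/K$ is any unramified Galois extension, finite
or not, with group $\Gamma$. The bijection $(\ast)$ holds in this setting.
\medskip

For $k=K$ or $L$, we write $G(k)^+$ for the subgroup generated by the $k$-points
of the unipotent radicals of the parabolic $k$-subgroups of $G_k$. We put
$E=G(L)^+$. This group is normal in $G(L)$, is stable under $\Gamma$, and
contains $G(K)^+$.
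\medskip

We write $\Bc(G_k)$ for the reduced building, and put $\Bc=\Bc(G_L)$. Facets are
open, and $F\prec F'$ means that $F$ is a face of $F'$, that is,
$F\subset\overline{F'}$. A subscript $F$ on a group denotes the stabilizer of
$F$. References to \cite{Zid} use the numbering of its first version.

\section{Some facts about the building}

The statements to be proved presuppose that the buildings exist. This is
\cite{BT84} when $G$ is quasi-split over $\Knr$; the literature for the general
case is surveyed in \cite[\S1]{Zid}. We use the following standard properties.
\medskip

Let $k=K$ or $L$. Let $S$ be a maximal split torus of $G_k$, with centralizer $Z$
and apartment $A$. The group $Z(k)$ acts on $A$ by translations, and we call
$Z(k)_0$ the kernel of this action.

\begin{enumerate}
\item[(B1)] One has $G(k)=G(k)^+Z(k)$ \cite[6.11]{BoT}. The group $G(k)^c$ of
type-preserving elements is $G(k)^+Z(k)_0$. It is transitive on chambers, and
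any of its elements that stabilizes a facet fixes the closure of that facet
pointwise \cite[\S2 and 6.5]{BT72}.

\item[(B2)] Every half-apartment of $A$ is the set of fixed points in $A$ of some
element of the corresponding root group \cite[7.4.5]{BT72}.

\item[(B3)] The group $\Gamma$ acts on $\Bc$ by polysimplicial isometries, with
finite orbits and compatibly with $G(L)$. One has $\Bc^\Gamma=\Bc(G_K)$,
equivariantly for $G(K)$. The apartment of a maximal $K$-split torus $S$ is an
affine subspace, directed by the cocharacters of $S$, of the apartment of some
maximal $L$-split torus containing $S_L$ \cite[\S2.4 and 5.1.1]{Rou}; see also
\cite[2.6]{Tit}.
\end{enumerate}

Since $Z(k)_0$ fixes $A$, property (B1) shows that $G(k)^+$ is already transitive
on chambers. A closed chamber contains exactly one facet of each type. Hence
\emph{the types of $\Bc$ are the $E$-orbits of facets, and two faces of one facet
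that are conjugate under $E$ are equal}. The groups $G(L)$ and $\Gamma$ normalize
$E$, so they act on types. We write $\Tc\prec\Tc'$ if a facet of type $\Tc'$ has
a face of type $\Tc$.

\section{A complement on unramified descent}

The next lemma is part of the descent theorem of \cite[\S5.1]{BT84} when $G$ is
quasi-split over $\Knr$; see also \cite{Pra}. The proof below, a form of
Hilbert's Theorem 90, is included to cover the remaining groups.

\begin{lem}\label{descent}
Each chamber of $\Bc(G_K)$ is contained in a single facet of $\Bc$.
\end{lem}

\begin{proof}
Let $x,y$ lie in one chamber of the apartment of a maximal $K$-split torus $S$,
and embed this apartment in an apartment $A'$ of $\Bc$ as in (B3). Suppose that
some half-apartment of $A'$ contains $x$ but not $y$. Its root restricts to a
root $a$ of $(G,S)$. By (B2), some element of $U_a(L)$ fixes $x$ but not $y$,
where $U_a$ is the root group, containing $U_{2a}$ (which is trivial if $2a$ is
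not a root). This element is defined over a finite Galois subextension $L'/K$ of
$L/K$. Let $\Gamma'$ be its Galois group, $O$ its valuation ring, and $M$ the
stabilizer of $x$ in $U_a(L')$.

The group $M$ is normalized by $\Gamma'$ and by $S(O)$, and $S(O)$ fixes $A'$
pointwise. The group $M^{\Gamma'}\subset G(K)^+$ fixes $x$, so it fixes $y$ by
(B1). We reach a contradiction if we show that the $S(O)$-conjugates of
$M^{\Gamma'}$ generate $M$.

Let $O'\subset O$ be the subring additively generated by the squares of units.
An element $z\in O'\cap O^\times$ is invertible in $O'$, since
$z^{-1}=z\cdot z^{-2}$. For $\sigma\neq1$ in $\Gamma'$, the residue field of $O$
is not the union of its two proper subgroups $\{\sigma w=w\}$ and
$\{\sigma w=-w\}$. So there is a unit $w$ such that $\sigma(w^2)-w^2$ is
invertible in $O'$. By \cite[Theorem 1.3 and Lemma 1.6]{CHR}, this makes $O'$ a
Galois extension of $(O')^{\Gamma'}$, with an element of trace $1$. Thus every
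$O'$-module $N$ with a semilinear action of $\Gamma'$ satisfies
\[
N=O'\cdot N^{\Gamma'}\qquad\text{and}\qquad H^1(\Gamma',N)=0.
\]

Put $M_2=M\cap U_{2a}(L')$ and $M_1=M/M_2$. The groups $U_a/U_{2a}$ and $U_{2a}$
are vector groups on which $S$ acts by the scalars $a$ and $2a$, and each root
$b$ has a coroot $b^\vee\in X_*(S)$ with $\langle b,b^\vee\rangle=2$
\cite[3.3.8 and C.2.15]{CGP}. So on $M_1$ and on $M_2$, multiplication by the
square of a unit is conjugation by an element of $S(O)$. Both groups are
therefore semilinear $O'$-modules, generated by the $S(O)$-conjugates of their
invariants. Since $H^1(\Gamma',M_2)=0$, the map
$M^{\Gamma'}\to M_1^{\Gamma'}$ is onto. Hence the $S(O)$-conjugates of
$M^{\Gamma'}$ generate a subgroup that contains $M_2$ and maps onto $M_1$. This
subgroup is $M$.
\end{proof}

Fix a chamber $c$ of $\Bc(G_K)$, and let $C$ be the facet of $\Bc$ containing it.
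It is $\Gamma$-stable, because it contains $\Gamma$-fixed points.

\begin{coro}\label{domain}
Every $\Gamma$-stable facet of $\Bc$ is carried to a face of $C$ by an element of
$G(K)^+$.
\end{coro}

\begin{proof}
Its barycentre lies in $\Bc^\Gamma=\Bc(G_K)$, so some element of $G(K)^+$ moves
the barycentre into $\overline c\subset\overline C$.
\end{proof}

In particular, the maximal $\Gamma$-stable facets are the $G(K)^+$-conjugates of
$C$. Their common type is $\Tmax$.

\section{The kernel in terms of types}

Let $\Ht$ be a $\Gamma$-stable subgroup of $G(L)$ containing $E$. Then
$H=\Ht^\Gamma$ contains $G(K)^+$ as a normal subgroup.

\begin{thm}\label{types}
Let $F$ be a $\Gamma$-stable facet of type $\Tc$, and let $P$ be a
$\Gamma$-stable subgroup with $E_F\subset P\subset\Ht_F$. Put
\[
Y=\{\,gEP\in\Ht/EP\mid g\Tc\prec\Tmax\,\}.
\]
Then $(\ast)$ and the projection $\Ht/P\to\Ht/EP$ induce a bijection
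$\Kc(P,\Ht)\cong H\backslash Y^\Gamma$.
\end{thm}

\begin{proof}
Put $X=\Ht/P$, so that $E\backslash X=\Ht/EP$, and let
$X_C=\{gP\in X\mid gF\prec C\}$. The projection maps $X_C$ onto $Y$, because
types are $E$-orbits. It is also injective on $X_C$. Indeed, if $gP$ and $ugP$
lie in $X_C$ with $u\in E$, then $gF$ and $ugF$ are $E$-conjugate faces of $C$.
So they are equal, and $g^{-1}ug\in E_F\subset P$.

The bijection $X_C\to Y$ is $\Gamma$-equivariant. Hence the composite
\[
X_C^\Gamma\longrightarrow G(K)^+\backslash X^\Gamma\longrightarrow\Ht/EP
\]
is injective with image $Y^\Gamma$. The first arrow is onto by Corollary
\ref{domain}, since $gF$ is $\Gamma$-stable whenever $gP\in X^\Gamma$. So the
second arrow is injective with image $Y^\Gamma$. Divide by $H$ and apply
$(\ast)$.
\end{proof}

This contains $(\ast\ast)$ and its variants in \cite[Th\'eor\`eme 4.3(2)]{Zid}.
(Part (1) of that theorem is $(\ast)$.) To state them, recall that $G(L)$ acts by
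translations on the vector part of the extended building, and that $E$ acts
trivially there. Let $\Ht^1$ be the kernel of the action of $\Ht$, and let $o$ be
a $\Gamma$-fixed point of the vector part.

\begin{coro}\label{multi}
Let $F_1,\dots,F_r$ be $\Gamma$-stable faces of one chamber of $\Bc$. Let
$\underline\Tc=(\Tc_1,\dots,\Tc_r)$ be their types, and put
$P=\bigcap_i\Ht_{F_i}$. With actions and incidence taken term by term,
\begin{align*}
\Kc(P,\Ht)&\cong H\backslash
 \{\,h\underline\Tc\mid h\in\Ht,\ h\underline\Tc\prec\Tmax\,\}^\Gamma,\\
\Kc(P\cap\Ht^1,\Ht)&\cong H\backslash
 \{\,(h\underline\Tc,ho)\mid h\in\Ht,\ h\underline\Tc\prec\Tmax\,\}^\Gamma.
\end{align*}
\end{coro}

\begin{proof}
Let $F$ be the smallest facet having all the $F_i$ as faces, and $\Tc$ its type.
This facet is stable under $\Gamma$ and $P$, and $E_F\subset P\cap\Ht^1$ by (B1).
Also, $h\Tc\prec\Tmax$ if and only if $h\underline\Tc\prec\Tmax$, as one sees by
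moving $hF$ under $E$ into a closed chamber containing $C$.

If $h\in\Ht$ fixes $\underline\Tc$, choose $u\in E$ such that $uh$ stabilizes the
given chamber. Then $uh$ stabilizes each $F_i$. So the stabilizer of
$\underline\Tc$ in $\Ht$ is $EP$, and that of $(\underline\Tc,o)$ is
$E(P\cap\Ht^1)$. Apply Theorem \ref{types} to $P$ and to $P\cap\Ht^1$.
\end{proof}

\section{Application: adjoint quasi-split groups}\label{application}

From now on $L=\Knr$, the group $G$ is semisimple, adjoint and quasi-split over
$K$, and $F$ is a $\Gamma$-stable facet of $\Bc$. Write
$G=\prod_i\mathrm R_{K_i/K}(G_i)$, where $K_i/K$ is finite separable and $G_i$ is
absolutely simple, adjoint and quasi-split. Put $L_i=K_iL=K_i^{\mathrm{nr}}$ and
$\Gamma_i=\Gal(L_i/K_i)$.

\begin{lem}\label{reduction}
The facet $F$ determines a $\Gamma_i$-stable facet $F_i$ of $\Bc(G_{i,L_i})$ for
each $i$, and
\[
\Kc(G(L)_F,G(L))\cong\prod_i\Kc(G_i(L_i)_{F_i},G_i(L_i)).
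\]
The same holds with $G(L)^c_F$ and $G_i(L_i)^c_{F_i}$ in place of the
stabilizers.
\end{lem}

\begin{proof}
The algebra $K_i\otimes_KL$ is a product of conjugates of $L_i$. The group
$\Gamma$ permutes them transitively, and the stabilizer of $L_i$ is $\Gamma_i$.
The group $G(L)$ and the building $\Bc$ decompose accordingly \cite[2.1]{Tit}.
So do the facet $F$, the subgroup $P=G(L)_F$ or $G(L)^c_F$, and the set
$G(L)/P$. A $\Gamma$-fixed point of this product amounts to a $\Gamma_i$-fixed
point of the factor indexed by $L_i$, for each $i$. Since
$G(K)=\prod_iG_i(K_i)$, the claim follows from $(\ast)$.
\end{proof}

\emph{Assume until Theorem \ref{main} that $G$ is absolutely simple}, and
normalize $v$ by $v(K^\times)=\ZZ$. Choose a maximal torus and a Borel subgroup
$T\subset B$ over $K$. The set $\Delta$ of simple roots is a basis of $X^*(T)$
permuted by $\Gal(K^s/K)$. Let $I=\Gal(K^s/L)$.

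The maximal split subtorus of $T_L$ is maximal split in $G_L$, with centralizer
$T_L$. Its apartment $A$ is $\Gamma$-stable and is directed by
$V=(X_*(T)\otimes\RR)^I$. We view $V$ as the space of real functions on $\Delta$
that are constant on $I$-orbits. An element $t\in T(L)$ acts on $A$ as the
translation \cite[1.2]{Tit}
\[
\nu(t):\alpha\mapsto-v(\alpha(t)).
\]
Put $\Lambda=\nu(T(L))$ and $\Xi=G(L)/G(L)^c$. By (B1), the map $T(L)\to\Xi$ is
onto and factors through $\Lambda$. So $\Xi$ is a quotient of the $\Gamma$-module
$\Lambda$. There are two cases.

\begin{enumerate}
\item[(i)] \emph{$G_L$ is not split.} The group $\Gal(K^s/K)$ acts on $\Delta$
through $\ZZ/2$, $\ZZ/3$ or $S_3$, and $I$ acts through a nontrivial normal
subgroup. The two groups therefore have the same orbits. So $\Gamma$ acts
trivially on $V$, $\Lambda$ and $\Xi$.

\item[(ii)] \emph{$G_L$ is split.} Then $\Lambda=X_*(T)$ is the coweight lattice
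$P^\vee$, and the translations that preserve types form the coroot lattice
$Q^\vee$ \cite{IM}. So $\Xi=P^\vee/Q^\vee$, with $\Gamma$ acting through its
action on $\Delta$.
\end{enumerate}

\begin{lem}\label{torus}
The building $\Bc$ has a $\Gamma$-stable chamber, and the map
$G(K)\to\Xi^\Gamma$ is onto.
\end{lem}

\begin{proof}
The group $\Gamma$ acts affinely on $A$ with finite orbits, so it fixes a point
$x$. It also fixes the vector $\rho\in V$ equal to $1$ on $\Delta$, and no root
vanishes on $\rho$. For small $\varepsilon>0$, the $\Gamma$-fixed point
$x+\varepsilon\rho$ lies on no wall. Its facet is a $\Gamma$-stable chamber.

The map $\Lambda^\Gamma\to\Xi^\Gamma$ is onto. This is clear in case (i). In case
(ii), $\Gamma$ permutes the basis of simple coroots of $Q^\vee$, so
$H^1(\Gamma,Q^\vee)=0$.

It remains to lift each $\lambda\in\Lambda^\Gamma$ to $T(K)$. Let $\alpha$ run
through representatives of the Galois orbits in $\Delta$, and let $K_\alpha$ be
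the field of definition of $\alpha$. Then $t\mapsto(\alpha(t))_\alpha$ identifies
$T(K)$ with $\prod_\alpha K_\alpha^\times$. Since $K_\alpha L/K_\alpha$ is
unramified,
\[
\lambda(\alpha)\in v\bigl((K_\alpha L)^\times\bigr)=v(K_\alpha^\times).
\]
So there is $t\in T(K)$ such that $\nu(t)$ agrees with $\lambda$ on the
representatives. Both functions are constant on Galois orbits, so
$\nu(t)=\lambda$.
\end{proof}

\begin{prop}\label{coker}
Let $P$ be a $\Gamma$-stable subgroup with $G(L)^c_F\subset P\subset G(L)_F$, and
let $M$ be its image in $\Xi$. Then
\[
\Kc(P,G(L))\cong\Coker\bigl(\Xi^\Gamma\to(\Xi/M)^\Gamma\bigr).
\]
\end{prop}

\begin{proof}
Types are $E$-orbits, so $E\,G(L)^c_F=G(L)^c$ and $G(L)/EP=\Xi/M$. By Lemma
\ref{torus}, $\Tmax$ is the type of a chamber, so $Y=\Xi/M$ in Theorem
\ref{types}. By the same lemma, the orbits of $G(K)$ on $Y^\Gamma$ are those of
$\Xi^\Gamma$.
\end{proof}

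For $P=G(L)_F$, the group $M$ is the stabilizer $\Xi_\Tc$ of the type $\Tc$ of
$F$, again because types are $E$-orbits. Put $s=|\Xi_\Tc|$ and
$m=[\Xi:\Xi_\Tc]$.

\begin{prop}\label{count}
The set $\Kc(G(L)_F,G(L))$ has two elements if $G$ is of type ${}^2A_n$ or
${}^2D_n$, splits over $L$, and $s$ and $m$ are both even. In every other case it
has one element.
\end{prop}

\begin{proof}
Put $M=\Xi_\Tc$, and let $D$ be the cokernel in Proposition \ref{coker}. It
vanishes if $\Gamma$ acts trivially on $\Xi$. So we may assume that $G$ splits
over $L$ but not over $K$. The module $\Xi=P^\vee/Q^\vee$ is then as follows
\cite[Planches I, IV, V]{Bou}.

In type ${}^2E_6$ it is $\ZZ/3$. In types ${}^3D_4$ and ${}^6D_4$ it is
$(\ZZ/2)^2$, with its nonzero elements permuted transitively. These modules are
simple, so $M$ is $0$ or $\Xi$, and $D=0$.

In types ${}^2A_n$ and ${}^2D_n$, the group $\Gamma$ acts through an involution.
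Either $\Xi$ is cyclic and the involution is $-1$, or $\Xi=(\ZZ/2)^2$ and the
involution swaps the factors. In both situations every subquotient $N$ of $\Xi$
satisfies $|N^\Gamma|=\gcd(2,|N|)$. The exact sequence
\[
0\to M^\Gamma\to\Xi^\Gamma\to(\Xi/M)^\Gamma\to D\to0
\]
gives $|D|=\gcd(2,s)\gcd(2,m)/\gcd(2,sm)$. This is $2$ if $s$ and $m$ are both
even, and $1$ otherwise.
\end{proof}

We now drop the assumption that $G$ is absolutely simple. Let $s_i$ and $m_i$ be
the integers attached as above to $(G_i,F_i)$.

\begin{thm}\label{main}
Let $G$ be semisimple, adjoint and quasi-split over $K$, and let $F$ be a
$\Gamma$-stable facet of $\Bc(G_L)$, where $L=\Knr$. Then
\[
\Ker\bigl(H^1(\Gamma,G(L)_F)\to H^1(\Gamma,G(L))\bigr)
\]
has $2^k$ elements, where $k$ is the number of indices $i$ such that $G_i$ is of
type ${}^2A_{4r+3}$ $(r\geq0)$ or ${}^2D_n$ $(n\geq4)$, splits over an unramified
extension of $K_i$, and has $s_i$ and $m_i$ both even.
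\end{thm}

\begin{proof}
Combine Lemma \ref{reduction} and Proposition \ref{count}. For a factor of type
${}^2A_n$ that splits over $L_i$, one has $s_im_i=n+1$. So $s_i$ and $m_i$ can
both be even only if $n\equiv3\pmod4$.
\end{proof}

Finally, let $G(L)^0$ be the subgroup generated by the parahoric subgroups of
$G(L)$.

\begin{thm}\label{parahoric}
Under the same hypotheses, $\Kc(G(L)^0_F,G(L))$ has one element.
\end{thm}

\begin{proof}
Let $T$ be a maximal torus of a Borel $K$-subgroup. By \cite[5.2.11]{BT84},
$G(L)^0$ is generated by $E$ and the integral points of the identity component of
the finite type N\'eron model of $T_L$. This model is connected, because $T$ is
an induced torus \cite[\S4.4]{BT84}. Its integral points form the maximal bounded
subgroup $T(L)_0$, so $G(L)^0=G(L)^c$ by (B1). Now apply Lemma \ref{reduction}
and Proposition \ref{coker} with $M=0$.
\end{proof}

\begin{rmq}
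The parity rule of Proposition \ref{count} reproduces the values of the kernel
tabulated at the end of \cite[\S6]{Zid}. The example of \cite[5.2.13]{BT84} is
the case of type ${}^2A_3$ with $s=m=2$.
\end{rmq}

\begin{thebibliography}{CHR65}

\bibitem[BoT73]{BoT}
A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques
simples}, Ann. of Math. \textbf{97} (1973), 499--571.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, chapitres 4, 5 et 6}, Hermann,
1968.

\bibitem[BT72]{BT72}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ.
Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT84]{BT84}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, II}, Publ.
Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge University Press, 2015.

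\bibitem[CHR65]{CHR}
S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois theory and Galois
cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965),
15--33.

\bibitem[IM65]{IM}
N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure
of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25}
(1965), 5--48.

\bibitem[Kot97]{Kot}
R.~Kottwitz, \emph{Isocrystals with additional structure, II}, Compositio Math.
\textbf{109} (1997), 255--339.

\bibitem[PR22]{PR}
G.~Pappas and M.~Rapoport, \emph{On integral local Shimura varieties},
arXiv:2204.02829.

\bibitem[Pra20]{Pra}
G.~Prasad, \emph{A new approach to unramified descent in Bruhat--Tits theory},
Amer. J. Math. \textbf{142} (2020), 215--253.

\bibitem[Rou77]{Rou}
G.~Rousseau, \emph{Immeubles des groupes r\'eductifs sur les corps locaux},
th\`ese, Publications Math\'ematiques d'Orsay, 1977.

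\bibitem[Ser94]{Ser}
J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math.
\textbf{5}, Springer, 1994.

\bibitem[Tit79]{Tit}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math.
\textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Zid25]{Zid}
A.~Zidani, \emph{Arithm\'etique des sous-groupes de Bruhat-Tits sur un anneau de
valuation discr\`ete hens\'elien}, arXiv:2509.17929; later titled
\emph{Questions d'injectivit\'e cohomologique sur les sous-groupes de
Bruhat-Tits}.

\end{thebibliography}

\end{document}
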